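\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[allcolors=blue,colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\var}{\varphi}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spn}{span}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Short proofs for Kirchhoff equations]{A short proof of uniqueness and nondegeneracy for Kirchhoff equations, with applications to singular perturbation problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Luo, Peng, Wang and Xiang proved that the Kirchhoff equation
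\[
-\Big(a+b\int_{\R^3}|\na u|^2\Big)\De u+u=u^p\quad\text{in }\R^3,\qquad a,b>0,\quad 1<p<5,
\]
has exactly one positive radial solution of finite energy, and that this solution is nondegenerate. We read both assertions off one scaling identity, which involves a quadratic polynomial. Uniqueness holds because the polynomial has one positive root, and nondegeneracy because that root is simple. No operator is inverted and no spherical harmonics are used. We also give short proofs of the two applications in their paper, the existence and the local uniqueness of semiclassical solutions. Both come from one contraction lemma in $H^1(\R^3)$, without local Pohozaev identities or pointwise decay estimates for the perturbed solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Fix $a,b>0$ and $1<p<5$. This paper is about the Kirchhoff equation
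\begin{equation}\label{eq:K}
-\Big(a+b\int_{\R^3}|\na u|^2\Big)\De u+u=u^p,\qquad u>0,\quad u\in H^1(\R^3),
\end{equation}
and its singular perturbation
\begin{equation}\label{eq:Ke}
-\Big(\ep^2a+\ep b\int_{\R^3}|\na u|^2\Big)\De u+V(x)u=u^p,\qquad u>0,\quad u\in H^1(\R^3).
\end{equation}
The nonlocal coefficient goes back to Kirchhoff's model of a string whose tension depends on its length. For $a=1$ and $b=0$, Eq.~\eqref{eq:K} is the Schr\"odinger equation
\begin{equation}\label{eq:S}
-\De w+w=w^p,\qquad w>0,\quad w\in H^1(\R^3).
\end{equation}
Since Floer and Weinstein \cite{FW}, the nondegeneracy of its solution has been a basic tool for constructing semiclassical states.

Problem \eqref{eq:Ke} was first treated by variational methods, see e.g.\ He and Zou \cite{HZ}. Li, Luo, Peng, Wang and Xiang \cite{LLPWX} (see also \cite{LPX}) then proved uniqueness and nondegeneracy for \eqref{eq:K}, and deduced the existence and local uniqueness of single-peak solutions of \eqref{eq:Ke}. Our aim is to simplify the proof of their main result, Theorem \ref{thm:main} below, and then the proofs of its two applications. The three theorems carry the same numbers as in \cite{LLPWX}.

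\subsection{Uniqueness and nondegeneracy results}

As in \cite{LLPWX}, the starting point is the classical theory of \eqref{eq:S}.

\begin{proposition}\label{prop:Q}
\emph{(1)} Eq.~\eqref{eq:S} has a solution. Every solution is smooth and radial about some point, has negative radial derivative away from that point, and decays exponentially together with its first and second derivatives.

\emph{(2)} There is only one solution $Q$ which is radial about the origin.

\emph{(3)} The kernel of $\cA=-\De+1-pQ^{p-1}$ in $L^2(\R^3)$ is $\spn\{\pa_1Q,\pa_2Q,\pa_3Q\}$.
\end{proposition}

For (1) see Berestycki and Lions \cite{BL} and Gidas, Ni and Nirenberg \cite{GNN}. For (2) and (3) see Kwong \cite{Kw} and \cite[Lemma 2.1]{CGNT}. These two parts are quoted in \cite{LLPWX}. We prove them in Appendix \ref{app}, so that (1) is the only result about \eqref{eq:S} that we take on trust.

\begin{theorem}\label{thm:main}
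Eq.~\eqref{eq:K} has exactly one radial solution $U$, and every solution is a translate of $U$. Moreover, the linearized operator
\[
\cL\var=-\Big(a+b\int_{\R^3}|\na U|^2\Big)\De\var-2b\Big(\int_{\R^3}\na U\cdot\na\var\Big)\De U+\var-pU^{p-1}\var
\]
on $L^2(\R^3)$ satisfies
\[
\Ker\cL=\spn\{\pa_1U,\pa_2U,\pa_3U\}.
\]
\end{theorem}

For $\var\in L^2$, the integral $\int\na U\cdot\na\var$ means $-\int\var\De U$.

The proof of nondegeneracy in \cite{LLPWX} has two stages. First the local part of $\cL$ is inverted on radial functions, its inverse is computed on $\De U$, and a scalar equation for $\int\na U\cdot\na\var$ is solved. Then $\var$ is expanded in spherical harmonics, and the modes of degree one and of higher degree are studied separately, with the help of the sharp asymptotics of $Q'$. The same two stages appear in the work of Li and Xiang \cite{LX} on the critical exponent and of R\u adulescu and Yang \cite{RY1} on the fractional equation. We need neither. Differentiating the identity that gives uniqueness shows that $\De U$ is in the range of the symmetric operator $\cL$. So the nonlocal term vanishes on the whole kernel.

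The ingredients have precedents. The passage from \eqref{eq:K} to \eqref{eq:S} by a dilation is known from Azzollini \cite{Az} and is used in \cite{LLPWX,DSZ}; our uniqueness argument is the known one. Pairing a kernel element with the generator of a scaling is a familiar device for Schr\"odinger equations, see Weinstein \cite{We}. The simplicity of the root corresponds to a hypothesis of Chen and Ding on general Kirchhoff coefficients, as described in \cite[Section 1]{DSZ}. For a Kirchhoff problem with a prescribed source, degeneracy is likewise detected by the derivative of a scalar equation in \cite[Proposition 5.1]{Src}.

\subsection{Existence of semiclassical bound states}

Consider the assumptions

\smallskip
(V1) $V$ is bounded and continuous, and $\inf_{\R^3}V>0$;

(V2) $V$ has a strict local minimum at $x_0$.

\smallskip\noindent
As in \cite{LLPWX}, we normalize $x_0=0$ and $V(0)=1$. This is achieved by translating and multiplying $u$ by a constant, at the cost of changing $a$ and $b$. Write
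\[
U_{\ep,y}(x)=U\Big(\frac{x-y}{\ep}\Big),\qquad
\langle u,v\rangle_\ep=\int_{\R^3}(\ep^2a\na u\cdot\na v+Vuv),\qquad \|u\|_\ep^2=\langle u,u\rangle_\ep .
\]
A family of solutions $u_\ep$ of \eqref{eq:Ke} is called \emph{concentrating} if, as $\ep\to0$,
\begin{equation}\label{eq:conc}
u_\ep=U_{\ep,y_\ep}+\var_\ep,\qquad y_\ep\to0,\qquad \|\var_\ep\|_\ep=o(\ep^{3/2}).
\end{equation}

\begin{theorem}\label{thm:exist}
Under \emph{(V1)} and \emph{(V2)}, problem \eqref{eq:Ke} has a concentrating family of solutions, defined for all small $\ep>0$.
\end{theorem}

In \cite{LLPWX}, $V$ is also assumed to be H\"older continuous near $0$. Our proof is still a finite dimensional reduction, but it needs no projections and no expansion of the energy. We add a term of rank three to the equation, as in Schmidt's form of the reduction, and observe that the reduced energy is continuous up to $\ep=0$, where it is explicit. Implicit function arguments with only strongly continuous dependence on the parameter were developed by Magnus \cite{Ma}. The comparison with ground states of the frozen potential is taken from Ambrosetti, Malchiodi and Secchi \cite{AMS}. Deng, Shuai and Zhong \cite{DSZ} obtain existence in another way, by transferring known results on Schr\"odinger equations.

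\subsection{Uniqueness of semiclassical bound states}

The last result requires

\smallskip
(V3) $V\in C^1(\R^3)$, and there are $m>1$, $\delta>0$ and $c_1,c_2,c_3\neq0$ such that, with $P(x)=\sum_ic_i|x_i|^m$,
\[
V=1+P+O(|x|^{m+1}),\qquad \na V=\na P+O(|x|^m)\qquad\text{for }|x|<\delta .
\]

\begin{theorem}\label{thm:unique}
Under \emph{(V1)} and \emph{(V3)}, any two concentrating families coincide for small $\ep$. In \eqref{eq:conc} one always has $|y_\ep|=o(\ep)$, and after moving $y_\ep$ by $o(\ep)$,
\[
\|\var_\ep\|_\ep=O(\ep^{3/2+m}).
\]
No move is needed if $\var_\ep$ is orthogonal to $\pa_iU_{\ep,y_\ep}$, $i=1,2,3$, either in $L^2$ or for $\langle\cdot,\cdot\rangle_\ep$.
\end{theorem}

The solutions constructed below satisfy the first orthogonality condition, and those of \cite{LLPWX} satisfy the second. So the theorem contains \cite[Theorem 1.4]{LLPWX}, where the exponent is $3/2+m(1-\tau)$ with a small $\tau>0$. It also allows $c_i$ of either sign, as does the variant at the end of \cite[Section 6]{LLPWX}.

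The idea of inserting the normalized difference of two solutions into a Pohozaev identity comes from Deng, Lin and Yan \cite{DLY} and Cao, Li and Luo \cite{CLL}. It is applied to Kirchhoff problems in \cite{LLPWX,LNX,RY2}, using local identities. We normalize the difference in $H^1$ instead of $L^\infty$, and find that it converges strongly. One identity on the whole space then suffices. It has no boundary terms and does not contain the nonlocal coefficient.

\subsection{Organization of the paper and notations}

Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Section \ref{sec:prelim} contains the contraction lemma, and Sections \ref{sec:exist} and \ref{sec:unique} contain the two applications. Appendix \ref{app} deals with \eqref{eq:S}.

Unless limits are shown, integrals are over $\R^3$. The norms of $L^2$, $H^1$ and $H^{-1}$ are $\|\cdot\|_2$, $\|\cdot\|$ and $\|\cdot\|_*$, and $\langle\cdot,\cdot\rangle$ is the pairing of $H^{-1}$ with $H^1$. We set $u_+=\max(u,0)$. A prime on a radial function denotes the derivative in $r=|x|$. Constants $C$ do not depend on $\ep$.

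\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The solutions of \eqref{eq:K} are the positive zeros of the $C^1$ map
\[
F:H^1\to H^{-1},\qquad F(u)=-(a+b\|\na u\|_2^2)\De u+u-u_+^p .
\]
For $\ell>0$ let $Q_\ell(x)=Q(x/\ell)$. Then $Q_\ell-Q_\ell^p=\ell^2\De Q_\ell$ and $\|\na Q_\ell\|_2^2=\ell\|\na Q\|_2^2$. Hence
\begin{equation}\label{eq:key}
F(Q_\ell)=h(\ell)\,\De Q_\ell,\qquad\text{where}\quad h(\ell)=\ell^2-b\|\na Q\|_2^2\,\ell-a .
\end{equation}
Since $h(0)<0$, the polynomial $h$ has exactly one positive root $\ell_0$, and $h'(\ell_0)\ne0$.

\subsection{Uniqueness}

By \eqref{eq:key}, $U=Q_{\ell_0}$ solves \eqref{eq:K}. Let $u$ be any solution and define $\ell>0$ by $\ell^2=a+b\|\na u\|_2^2$. Then $u(\ell\,\cdot)$ solves \eqref{eq:S}, so $u$ is a translate of $Q_\ell$. Now \eqref{eq:key} forces $\ell=\ell_0$. As $U$ has its only maximum at the origin, no other translate of $U$ is radial. \qed

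\subsection{Nondegeneracy}

The operator $\cL=F'(U)$ is symmetric. Differentiating $F(U(\cdot+z))=0$ in $z$ gives $\cL\pa_iU=0$. Differentiating \eqref{eq:key} at $\ell=\ell_0$ gives
\[
\cL Z=h'(\ell_0)\,\De U,\qquad Z=\pa_\ell Q_\ell|_{\ell=\ell_0}\in H^1 .
\]
Both differentiations are justified by the decay of $Q$. Let $\var\in L^2$ satisfy $\cL\var=0$. Then $\De\var\in L^2$, so $\var\in H^2$, and
\[
0=\langle\cL\var,Z\rangle=\langle\cL Z,\var\rangle=-h'(\ell_0)\int\na U\cdot\na\var .
\]
The nonlocal term of $\cL\var$ therefore vanishes, and $-\ell_0^2\De\var+\var-pU^{p-1}\var=0$. This says that $\var(\ell_0\,\cdot)\in\Ker\cA$. Hence $\var\in\spn\{\pa_1U,\pa_2U,\pa_3U\}$. \qed

\section{Some preliminaries}\label{sec:prelim}

We turn to the applications, and assume (V1) from now on. For $\la=(\ep,y)\in[0,\infty)\times\R^3$, put $V_\la(x)=V(\ep x+y)$ and $F_\la(v)=F(v)+(V_\la-1)v$. This is the derivative of the $C^2$ functional
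\[
I_\la(v)=\frac12\int(a|\na v|^2+V_\la v^2)+\frac b4\|\na v\|_2^4-\frac1{p+1}\int v_+^{p+1}.
\]
By dominated convergence, $(\la,f)\mapsto V_\la f$ is continuous with values in $L^2$, for $f\in L^2$. This includes $\ep=0$.

A zero $v\not\equiv0$ of $F_\la$ is nonnegative, as one sees by testing with its negative part. It lies in $H^2\cap L^\infty$ by the subcritical bootstrap, and is positive by the maximum principle. So for $\ep>0$, $u$ solves \eqref{eq:Ke} if and only if $v=u(\ep\cdot+y)$ is a nontrivial zero of $F_\la$. Also, $\|u-U_{\ep,y}\|_\ep$ is comparable to $\ep^{3/2}\|v-U\|$, uniformly in $\la$.

Let
\[
\beta(v)=\int v\na U\in\R^3,\qquad G_\la(v)=F_\la(v)+\beta(v)\cdot\na U .
\]
Thus $G_\la$ is the derivative of $I_\la+\frac12|\beta|^2$. The map $\beta$ vanishes on radial functions, and $\beta(d\cdot\na U)=\kappa d$ for $d\in\R^3$, where $\kappa=\frac13\|\na U\|_2^2$. Finally, set
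\[
T_\la=G_\la'(U),\qquad R(v)=G_\la(v)-T_\la v .
\]
The $C^1$ map $R$ does not depend on $\la$, and $R'(U)=0$.

\begin{lemma}\label{lem:contr}
There are $M,\delta_0>0$ and a closed ball $N\subset H^1$ centered at $U$ such that the following hold for $|\la|\le\delta_0$.

\emph{(1)} $T_\la:H^1\to H^{-1}$ is invertible, and $\|T_\la^{-1}\|\le M$.

\emph{(2)} For $v,w\in N$, $G_\la'(v)$ is invertible and $\|v-w\|\le2M\|G_\la(v)-G_\la(w)\|_*$.

\emph{(3)} $G_\la$ has exactly one zero $v_\la$ in $N$. It is an interior point of $N$, it depends continuously on $\la$, and $v_0=U$.
\end{lemma}

\begin{proof}
Suppose $T_0\var=\cL\var+\beta(\var)\cdot\na U=0$. Pairing with $\pa_iU$ gives $\beta(\var)=0$. By Theorem \ref{thm:main}, $\var=d\cdot\na U$ for some $d$, and $\kappa d=\beta(\var)=0$. So $T_0$ is injective.

Write $T_\la=S_\la-K$ with $S_\la=-\ell_0^2\De+V_\la$. The inverses $S_\la^{-1}$ are uniformly bounded by (V1). The operator $K:H^1\to H^{-1}$ is multiplication by $pU^{p-1}$ plus an operator of finite rank, so it is compact. Hence $T_0$ is invertible. Moreover,
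\[
S_\la^{-1}T_\la-S_0^{-1}T_0=S_\la^{-1}(V_\la-1)S_0^{-1}K\to0\qquad\text{in norm as }\la\to0,
\]
because $V_\la-1\to0$ strongly on $L^2$ and $S_0^{-1}K$ is compact. This proves (1).

Choose the radius $\rho$ of $N$ so that $\|R'\|\le1/(2M)$ on $N$. The map
\[
v\mapsto v-T_\la^{-1}G_\la(v)=-T_\la^{-1}R(v)
\]
then has derivative of norm at most $1/2$ on $N$, which gives (2). It moves $U$ by at most $M\|(V_\la-1)U\|_2$, and this is at most $\rho/4$ if $\delta_0$ is small. So it is a contraction of $N$, with fixed point $v_\la$ within $\rho/2$ of $U$. By (2), $\|v_\mu-v_\la\|\le2M\|(V_\mu-V_\la)v_\la\|_2\to0$ as $\mu\to\la$.
\end{proof}

For $\ep=0$ the zero is explicit. Given $t>0$, let $W_t=t^{1/(p-1)}Q_\ell$, where $\ell$ is the positive root of $t\ell^2-bt^{2/(p-1)}\|\na Q\|_2^2\,\ell-a$. The computation behind \eqref{eq:key} gives $F(W_t)+(t-1)W_t=0$. The curve $t\mapsto W_t$ is $C^1$ in $H^1$, with $W_1=U$, and $W_t$, $\na W_t$ decay exponentially, uniformly for $t$ near $1$. Since $\beta(W_t)=0$, Lemma \ref{lem:contr}(2) gives, for small $\la=(\ep,y)$,
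\begin{equation}\label{eq:frozen}
\|v_\la-W_t\|\le2M\|(V_\la-t)W_t\|_2,\qquad t=V(y).
\end{equation}
In particular, $v_{(0,y)}=W_{V(y)}$.

\section{The existence of semiclassical solutions}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
For small $\la=(\ep,y)$ define
\[
j_\ep(y)=I_\la(v_\la)+\tfrac12|\beta(v_\la)|^2 .
\]
This is continuous in $\la$. We have $j_0(y)=e(V(y))$, where $e(t)=I_0(W_t)+\frac{t-1}2\int W_t^2$. The equation for $W_t$ gives $e'(t)=\frac12\int W_t^2>0$. By (V2), the origin is thus the only minimum point of $j_0$ on a small closed ball around it. Since $j_\ep\to j_0$ uniformly on that ball, minimum points $y_\ep$ of $j_\ep$ there tend to $0$. In particular they are interior for small $\ep$.

Fix such an $\ep>0$ and let $\la=(\ep,y_\ep)$. We show that $\beta(v_\la)=0$. As $V$ need not be differentiable, we translate the added term and keep $V_\la$ fixed. Consider the $C^2$ function
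\[
\Psi(z,w)=I_\la(w)+\frac12\Big|\int w(x)\na U(x-z)\,dx\Big|^2,\qquad z\in\R^3,\ w\in H^1 .
\]
A change of variables gives
\[
\Psi(z,v(\cdot-z))=I_\mu(v)+\tfrac12|\beta(v)|^2,\qquad\mu=(\ep,y_\ep+\ep z).
\]
Since $\pa_w^2\Psi(0,v_\la)=G_\la'(v_\la)$ is invertible, the implicit function theorem gives a $C^1$ family $w_z$ of critical points of $\Psi(z,\cdot)$ with $w_0=v_\la$. For small $z$, $w_z(\cdot+z)$ is a zero of $G_\mu$ in $N$, so it equals $v_\mu$. Therefore $\Psi(z,w_z)=j_\ep(y_\ep+\ep z)$, which is minimal at $z=0$. It follows that
\[
0=\pa_z\Psi(0,v_\la)=-\Big(\int v_\la D^2U\Big)\beta(v_\la).
\]
As $\ep\to0$, the matrix in parentheses tends to $\int UD^2U=-\kappa\,\mathrm{Id}$. Hence $\beta(v_\la)=0$, and so $F_\la(v_\la)=0$, for small $\ep$. Since $v_\la\to U$ in $H^1$, the functions $u_\ep(x)=v_\la((x-y_\ep)/\ep)$ form a concentrating family.
\end{proof}

\section{Proof of Theorem \ref{thm:unique}}\label{sec:unique}

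Assume (V1) and (V3). If $F_\la(v)=0$, multiply the equation by $\pa_iv$ and integrate. As $v\in H^2\cap L^\infty$, the integrals of $\De v\,\pa_iv$, $v^p\pa_iv$ and $v\,\pa_iv$ vanish. What remains is
\begin{equation}\label{eq:poh}
\int(V_\la-t)\,v\,\pa_iv=0\qquad\text{for all }t\in\R,\ i=1,2,3 .
\end{equation}
We use this identity twice.

\subsection{The rate of concentration}

Let $u_\ep$ be a concentrating family, so that $v_\ep=u_\ep(\ep\cdot+y_\ep)\to U$ in $H^1$. The functions $z\mapsto\int v_\ep U(\cdot-z)$ converge uniformly to $z\mapsto\int UU(\cdot-z)$, whose only maximum point is $0$. Their maximum points $z_\ep$ in $\{|z|\le1\}$ therefore tend to $0$, and $\beta(v_\ep(\cdot+z_\ep))=0$ for small $\ep$. By Lemma \ref{lem:contr}(3),
\[
v_\ep(\cdot+z_\ep)=v_\la,\qquad\la=(\ep,y),\quad y=y_\ep+\ep z_\ep .
\]

Put $s=\ep+|y|$, $\eta=\ep s^{m-1}$, $t=V(y)$ and $\omega=V_\la-t$. Then
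\begin{equation}\label{eq:omega}
|\omega(x)|\le C\eta(1+|x|)^m\qquad\text{for all }x\in\R^3.
\end{equation}
Indeed, for $\ep|x|\le\delta/2$, (V3) gives $|\omega|\le C\ep|x|(|y|+\ep|x|)^{m-1}$. Elsewhere, $|\omega|\le C\le C(\ep|x|)^m$, and $\ep^m\le\eta$. It follows that $\omega W_t$ and $\omega\na W_t$ are $O(\eta)$ in $L^2$, and by \eqref{eq:frozen} that $\|v_\la-W_t\|=O(\eta)$. Since $\omega$ is uniformly bounded, \eqref{eq:poh} for $v_\la$ becomes
\begin{equation}\label{eq:first}
\int\omega\,W_t\,\pa_iW_t=O(\eta^2).
\end{equation}

Take any sequence $\ep\to0$ along which $(\ep/s,y/s)$ has a limit $(\theta,\zeta)$. The functions $\omega/\eta$ vanish at $0$, and their gradients $s^{1-m}\na V(\ep x+y)$ converge locally uniformly to $\na P(\theta x+\zeta)$. So $\omega/\eta$ converges to a function with this gradient. Divide \eqref{eq:first} by $\eta$, pass to the limit using \eqref{eq:omega}, and integrate by parts. As $c_i\neq0$, we obtain
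\[
\int|\theta x_i+\zeta_i|^{m-2}(\theta x_i+\zeta_i)\,U^2\,dx=0 .
\]
The left side is strictly increasing in $\zeta_i$ and vanishes for $\zeta_i=0$. Hence $\zeta=0$. This proves $|y|=o(\ep)$, and so $|y_\ep|=o(\ep)$. Now both $\eta$ and $t-1$ are $O(\ep^m)$, so
\begin{equation}\label{eq:rate}
\|v_\la-U\|=O(\ep^m).
\end{equation}
This is the asserted bound for the center $y$.

For the original center, \eqref{eq:rate} gives
\[
v_\ep-U=-z_\ep\cdot\na U+o(|z_\ep|)+O(\ep^m)\qquad\text{in }H^1 .
\]
Either orthogonality condition says that $v_\ep-U$ is orthogonal to $z_\ep\cdot\na U$, for an inner product whose norm lies between fixed multiples of $\|\cdot\|_2$ and $\|\cdot\|$. Pairing with $z_\ep\cdot\na U$ yields $|z_\ep|=O(\ep^m)$. Thus $\|v_\ep-U\|=O(\ep^m)$ as well.

\subsection{Local uniqueness}

Suppose that two concentrating families $u_\ep^{(1)}$, $u_\ep^{(2)}$ differ along a sequence $\ep\to0$. Now let $\la=(\ep,0)$ and $v_k=u_\ep^{(k)}(\ep\,\cdot)$ for $k=1,2$. Both are zeros of $F_\la$. By the previous subsection,
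\begin{equation}\label{eq:vk}
v_k=U(\cdot-z_k)+O(\ep^m)\quad\text{in }H^1,\qquad\text{with }z_k\to0 .
\end{equation}
Set $\xi=(v_1-v_2)/\|v_1-v_2\|$. Since $G_\la=T_\la+R$ and $R'(U)=0$, subtracting the two equations gives
\[
T_\la\xi=\beta(\xi)\cdot\na U+o(1)\qquad\text{in }H^{-1}.
\]
Along a subsequence, $\beta(\xi)\to\kappa d$ for some $d\in\R^3$. Put $\xi_0=d\cdot\na U$. Then $T_\la\xi$ and $T_\la\xi_0$ both tend to $\kappa\xi_0$. By Lemma \ref{lem:contr}(1), $\xi\to\xi_0$ strongly in $H^1$. In particular $d\ne0$.

Let $g=\ep^{-m}(V_\la-1)$. By (V1) and (V3), $|g|\le C\min(|x|^m,\ep^{-m})$ and $g\to P$ locally uniformly. The first bound controls $g$ against the main term in \eqref{eq:vk}, and the second controls it against the error. So $gv_1$ and $g\,\pa_iv_2$ are bounded in $L^2$. They converge in $L^2_{\rm loc}$, hence weakly in $L^2$, to $PU$ and $P\,\pa_iU$. Subtracting the identities \eqref{eq:poh} for $v_1$ and $v_2$, with $t=1$, we get
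\[
\int(gv_1)\,\pa_i\xi+\int(g\,\pa_iv_2)\,\xi=0 .
\]
In the limit,
\[
0=\int P\,\pa_i(U\xi_0)=-\int U\xi_0\,\pa_iP=-mc_id_i\int|x_i|^m\,\frac{UU'}{|x|},
\]
where the terms containing $d_j$, $j\ne i$, drop out by oddness. The last integral is negative. Hence $d_i=0$ for every $i$, a contradiction. \qed

\appendix

\section{The Schr\"odinger equation}\label{app}

We derive parts (2) and (3) of Proposition \ref{prop:Q} from part (1). The method is not new. The change of variables and the energy are those of Kwong and Li \cite{KL} and Kabeya and Tanaka \cite{KT}, and the comparison function $X$ is that of Shioji and Watanabe \cite{SW1,SW2}. We arrange the argument so that it gives uniqueness and radial nondegeneracy together.

\begin{lemma}\label{lem:radial}
Let $u$ be a radial solution of \eqref{eq:S}. Suppose that $\psi\in L^2$ is radial, and that either

\emph{(a)} $u+\psi$ solves \eqref{eq:S}, or

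\emph{(b)} $-\De\psi+\psi=pu^{p-1}\psi$.

\noindent Then $\psi\equiv0$.
\end{lemma}

\begin{proof}
By elliptic regularity, $\psi$ is smooth and $\psi$, $\psi'$ are bounded. Let $\alpha=4/(p+3)\in(\frac12,1)$, and denote the derivation $r^{2-2\alpha}\frac d{dr}$ by a dot. For $w=r^\alpha u$ we have
\[
\dot w=r^{2-\alpha}u'+\alpha r^{1-\alpha}u,\qquad
\ddot w=\Gamma w-w^p,\qquad\Gamma=r^{4-4\alpha}+\alpha(1-\alpha)r^{2-4\alpha}.
\]
The energy $E=E[w]=\frac12\dot w^2-\frac12\Gamma w^2+\frac1{p+1}w^{p+1}$ satisfies $\dot E=-\frac12\dot\Gamma w^2$, and tends to $0$ as $r\to0$ and as $r\to\infty$. Since $\Gamma$ first decreases and then increases, $E>0$ on $(0,\infty)$. Since $u$ decreases, for large $r$ we also have
\begin{equation}\label{eq:Eu}
E(r)\le\frac{u(r)}2\int_r^\infty\Gamma'(\sigma)\sigma^{2\alpha}u(\sigma)\,d\sigma=o(u(r)).
\end{equation}

Put $q=\psi/u$ and $\chi=qw=r^\alpha\psi$. In the two cases define
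\begin{align*}
\text{(a)}\quad&\tau=1,\quad f(q)=(1+q)^p-(1+q),&X&=E[w+\chi]-(1+q)^2E;\\
\text{(b)}\quad&\tau=0,\quad f(q)=(p-1)q,&X&=\dot w\dot\chi-\Gamma w\chi+w^p\chi-2qE .
\end{align*}
Thus (b) is the linearization of (a). In both cases $1+\tau q>0$, $f(q)$ has the sign of $q$, and $X\to0$ as $r\to0$. The equations for $u$ and $\psi$ give
\begin{equation}\label{eq:wr}
(r^2u^2q')'=-r^2u^{p+1}f(q).
\end{equation}
The dot derivative of $E[w+\chi]$ in case (a) is $-\frac12\dot\Gamma(w+\chi)^2$, and that of $\dot w\dot\chi-\Gamma w\chi+w^p\chi$ in case (b) is $-\dot\Gamma w\chi$. So the terms with $\dot\Gamma$ cancel in the derivative of $X$, and
\begin{equation}\label{eq:X1}
X'=-2(1+\tau q)\,q'E .
\end{equation}
At a point $r>0$ where $q'=0$ we have $\dot\chi=q\dot w$, and substitution gives
\begin{equation}\label{eq:X2}
X=\frac{w^{p+1}}{p+1}(1+\tau q)f(q).
\end{equation}

Suppose $\psi\not\equiv0$. Uniqueness for the radial initial value problem gives $q(0)\ne0$. Exchanging the two solutions in (a), or changing the sign of $\psi$ in (b), we may assume $q(0)>0$. By \eqref{eq:wr}, $q'<0$ on a maximal interval $(0,r_*)$. By \eqref{eq:X1}, $X$ increases strictly from $0$ on this interval.

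If $r_*<\infty$, then $q'(r_*)=0$. By \eqref{eq:wr}, $q$ cannot be positive throughout $(0,r_*)$, so $q(r_*)<0$. Then \eqref{eq:X2} gives $X(r_*)<0$, which is impossible. If $r_*=\infty$, then $X\to0$ at infinity, which is also impossible. Indeed, in case (a) both energies tend to $0$ and $-1<q\le q(0)$. In case (b), use the decay of $u$ and $u'$, the boundedness of $\psi$ and $\psi'$, and \eqref{eq:Eu}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Q}(2) and (3)]
Part (2) is case (a) of the lemma. Differentiating \eqref{eq:S} shows that $\pa_iQ\in\Ker\cA$. Let $\psi\in\Ker\cA$ be orthogonal in $L^2$ to every $\pa_iQ$. We must show that $\psi=0$.

For a unit vector $\nu$, let $\psi_\nu(x)=\psi(x)-\psi(x-2(x\cdot\nu)\nu)$. Consider $\cA$ on the half-space $\{x\cdot\nu>0\}$ with the Dirichlet condition. Its essential spectrum lies in $[1,\infty)$, and both $\psi_\nu$ and $-\pa_\nu Q$ belong to its kernel. The lowest eigenvalue is simple and has a positive eigenfunction. That eigenfunction is not orthogonal to $-\pa_\nu Q>0$, so the lowest eigenvalue is $0$. Hence $\psi_\nu$ is a multiple of $\pa_\nu Q$. But $\int\psi_\nu\,\pa_\nu Q=2\int\psi\,\pa_\nu Q=0$, so $\psi_\nu=0$. As $\nu$ is arbitrary, $\psi$ is radial, and case (b) of the lemma applies.
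\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} A. Ambrosetti, A. Malchiodi and S. Secchi, \emph{Multiplicity results for some nonlinear Schr\"odinger equations with potentials}, Arch. Ration. Mech. Anal. \textbf{159} (2001), 253--271.

\bibitem{Az} A. Azzollini, \emph{The elliptic Kirchhoff equation in $\R^N$ perturbed by a local nonlinearity}, Differential Integral Equations \textbf{25} (2012), 543--554.

\bibitem{BL} H. Berestycki and P.-L. Lions, \emph{Nonlinear scalar field equations. I. Existence of a ground state}, Arch. Rational Mech. Anal. \textbf{82} (1983), 313--345.

\bibitem{CLL} D. Cao, S. Li and P. Luo, \emph{Uniqueness of positive bound states with multi-bump for nonlinear Schr\"odinger equations}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 4037--4063.

\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, \emph{Spectra of linearized operators for NLS solitary waves}, SIAM J. Math. Anal. \textbf{39} (2007), 1070--1111.

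\bibitem{DLY} Y. Deng, C.-S. Lin and S. Yan, \emph{On the prescribed scalar curvature problem in $\R^N$, local uniqueness and periodicity}, J. Math. Pures Appl. (9) \textbf{104} (2015), 1013--1044.

\bibitem{DSZ} Y. Deng, W. Shuai and X. Zhong, \emph{Existence and concentration results for the general Kirchhoff type equations}, arXiv:2206.03663.

\bibitem{FW} A. Floer and A. Weinstein, \emph{Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential}, J. Funct. Anal. \textbf{69} (1986), 397--408.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Adv. in Math. Suppl. Stud. \textbf{7A}, Academic Press, 1981, 369--402.

\bibitem{HZ} X. He and W. Zou, \emph{Existence and concentration behavior of positive solutions for a Kirchhoff equation in $\R^3$}, J. Differential Equations \textbf{252} (2012), 1813--1834.

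\bibitem{KT} Y. Kabeya and K. Tanaka, \emph{Uniqueness of positive radial solutions of semilinear elliptic equations in $\R^N$ and S\'er\'e's non-degeneracy condition}, Comm. Partial Differential Equations \textbf{24} (1999), 563--598.

\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of $\De u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. \textbf{105} (1989), 243--266.

\bibitem{KL} M. K. Kwong and Y. Li, \emph{Uniqueness of radial solutions of semilinear elliptic equations}, Trans. Amer. Math. Soc. \textbf{333} (1992), 339--363.

\bibitem{LLPWX} G. Li, P. Luo, S. Peng, C. Wang and C.-L. Xiang, \emph{Uniqueness and nondegeneracy of positive solutions to Kirchhoff equations and its applications in singular perturbation problems}, arXiv:1703.05459. See also \emph{A singularly perturbed Kirchhoff problem revisited}, J. Differential Equations \textbf{268} (2020), 541--589.

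\bibitem{LNX} G. Li, Y. Niu and C.-L. Xiang, \emph{Local uniqueness of multi-peak solutions to a class of Kirchhoff equations}, Ann. Acad. Sci. Fenn. Math. \textbf{45} (2020), 121--137.

\bibitem{LPX} G. Li, S. Peng and C.-L. Xiang, \emph{Uniqueness and nondegeneracy of positive solutions to a class of Kirchhoff equations in $\R^3$}, arXiv:1610.07807.

\bibitem{LX} G. Li and C.-L. Xiang, \emph{Nondegeneracy of positive solutions to a Kirchhoff problem with critical Sobolev growth}, arXiv:1806.08510.

\bibitem{Ma} R. Magnus, \emph{The implicit function theorem and multi-bump solutions of periodic partial differential equations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{136} (2006), 559--583.

\bibitem{RY1} V. D. R\u adulescu and Z. Yang, \emph{A singularly perturbed fractional Kirchhoff problem}, arXiv:2203.07464.

\bibitem{RY2} V. D. R\u adulescu and Z. Yang, \emph{Local uniqueness of semiclassical bounded states for a singularly perturbed fractional Kirchhoff problem}, arXiv:2203.07466.

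\bibitem{SW1} N. Shioji and K. Watanabe, \emph{A generalized Poho\v zaev identity and uniqueness of positive radial solutions of $\De u+g(r)u+h(r)u^p=0$}, J. Differential Equations \textbf{255} (2013), 4448--4475.

\bibitem{SW2} N. Shioji and K. Watanabe, \emph{Uniqueness and nondegeneracy of positive radial solutions of $\operatorname{div}(\rho\na u)+\rho(-gu+hu^p)=0$}, Calc. Var. Partial Differential Equations \textbf{55} (2016), Art.~32.

\bibitem{We} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. \textbf{16} (1985), 472--491.

\bibitem{Src} \emph{Multiplicity for nonhomogeneous Kirchhoff equations with a prescribed source}, preprint, arXiv:2612.13940.

\end{thebibliography}

\end{document}
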